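\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum speed limit attainable for every pair of $N$-dimensional states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum speed limit (QSL) is fully attainable if any two states are joined by an evolution that saturates it, and if this evolution can be unitary whenever the spectra agree. Such a bound was recently found for qubits. We construct one in every finite dimension, from a continuous, unitarily invariant distance that needs no adjustment to the endpoints. Isospectral states are joined by at most $N-1$ constant Hamiltonian pulses, and all other pairs by adding two Markovian relaxation stages. The construction also gives a closed-form bound attainable for all pairs, and a semidefinite formula for the minimal time between isospectral mixed states at energy bandwidth $\omega$, exact up to $\pi/\omega$. Finally, we prove that no fully attainable invariant QSL comes from a smooth Riemannian metric, and that for $N\geq3$ time-independent Hamiltonians do not suffice for any continuous invariant distance.
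\end{abstract}
\maketitle

\section{Introduction}

A quantum speed limit (QSL) bounds from below the time in which one state can be turned into another. Such bounds restrict the rates of quantum control, metrology and computation \cite{review}, and they are most informative when some physical evolution reaches them.

The bounds of Mandelstam and Tamm (MT) \cite{MT} and of Margolus and Levitin \cite{ML} concern pure states. The geometric form of the MT bound \cite{AA} is saturated by a unitary evolution between any two of them. Many extensions cover mixed states and open systems \cite{Uhlmann,Taddei,Pires,CPM}. Some are saturated along known geodesics \cite{CPM,CS}, but these generally change the spectrum, so a closed system cannot follow them. H\"ornedal, Allan and S\"onnerborn obtained a tight bound for closed systems from a geodesic distance on a single unitary orbit \cite{HAS}, which does not apply to states with different spectra. Minimal times between isospectral mixed states have also been studied by iteration \cite{CSMP} and for commuting states \cite{AHA}.

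Mai and Yu sought one bound attainable in both closed and open systems. Their $N$-dimensional bound \cite{MY1} is saturated from any initial state by certain unitary and non-unitary dynamics, and by some pair of states for any Hamiltonian. However, their construction does not let one prescribe the final state, and their distance refers to a choice of eigenvector matrices. They later gave a bound attainable for every pair of qubit states and left higher dimensions open \cite{MY2}.

In this paper we settle the problem for all $N$. We give a single distance whose QSL is saturated for every pair of states, unitarily if they are isospectral, with no assumption on ranks or degeneracies. It reduces to the MT bound for closed systems in pure states and to the bound of Ref.~\cite{MY2} for $N=2$. From that work we take the idea of adding a radial term to an angular term evaluated at the smaller radius. The new difficulty is that there are $N-1$ radii, the spectral gaps, and each vanishing gap makes a different set of rotations irrelevant. We handle it by factoring rotations along a chain of subgroups ordered by the gaps.

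\section{The state distance}

We set $\hbar=1$ and $n=N-1$, and $\|\cdot\|$ is the operator norm. Let $\rho$ have eigenvalues $p_1\geq\dots\geq p_N$ and gaps $g_k=p_k-p_{k+1}$, and let $\Pi_k$ project onto its first $k$ eigenvectors. Then
\begin{equation}\label{gap}
\rho=\frac{\mathbb I}{N}+\sum_{k=1}^{n}g_k\Big(\Pi_k-\frac kN\mathbb I\Big).
\end{equation}
We call $F=(\Pi_1,\dots,\Pi_n)$ a flag of $\rho$ and write $UF$ for its conjugate by a unitary $U$. The projector $\Pi_k$ is unique exactly when $g_k>0$. Any flag and any $g_k\geq0$ define a state, provided that the smallest eigenvalue $(1-\sum_kkg_k)/N$ is nonnegative. These coordinates are also used in Ref.~\cite{Gazeau}.

We measure a unitary by the largest angle through which it moves a unit vector,
\begin{equation}
\ell(U)=\max_{\psi}\arccos\mathrm{Re}\langle\psi|U|\psi\rangle=\min\{\|K\|:K=K^\dagger,\ U=e^{-iK}\}.
\end{equation}
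This is the largest modulus of an eigenphase of $U$. It obeys $\ell(UV)\leq\ell(U)+\ell(V)$ and $\ell(VUV^\dagger)=\ell(U^\dagger)=\ell(U)$. Some two neighboring eigenphases are at least $2\pi/N$ apart, so a suitable global phase gives $\ell(U)\leq2c_N$, where
\begin{equation}
c_N=\frac\pi2\Big(1-\frac1N\Big).
\end{equation}

First we define a distance between flags. Given weights $w\in[0,1]^n$, order the indices so that $w_{k_1}\geq\dots\geq w_{k_n}$. Let $\mathcal A_j(F)$ be the algebra of matrices commuting with $\Pi_{k_1},\dots,\Pi_{k_{j-1}}$. Thus $\mathcal A_1$ contains all matrices and $\mathcal A_1\supset\dots\supset\mathcal A_n$. Put
\begin{equation}\label{dw}
d_w(F,F')=\min\Big\{\sum_{j=1}^nw_{k_j}\ell(U_j):\ U_j\in\mathcal A_j(F)\text{ unitary},\ U_1\cdots U_nF=F'\Big\}.
\end{equation}
The minimum exists by compactness. Each rotation is charged according to the heaviest projector that it may move. Related factorizations along a subgroup occur in Lie group geometry \cite{DZ} and time-optimal control \cite{KBG}. Section A of the Supplemental Material proves three properties.

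(P1) $d_w$ does not depend on how equal weights are ordered. It is unitarily invariant and symmetric, and it satisfies the triangle inequality.

(P2) If $s\geq0$ and $U$ commutes with every $\Pi_k$ for which $w_k>s$, then $d_w(F,UF)\leq s\,\ell(U)$. Moreover, $d_w(F,F')=0$ if and only if $\Pi_k=\Pi_k'$ whenever $w_k>0$.

(P3) If $\tilde w_k\leq w_k$ for all $k$, then $0\leq d_w-d_{\tilde w}\leq2c_N\sum_k(w_k-\tilde w_k)$.

Now fix constants $\alpha_k\geq0$ and give a state the weights $w_k(\rho)=\min\{1,\alpha_kg_k\}$. For states $\rho,\sigma$ with gaps $g,g'$ and flags $F,F'$, we define
\begin{equation}\label{D}
D_\alpha(\rho,\sigma)=c_N\sum_{k=1}^n\alpha_k|g_k-g_k'|+d_m(F,F'),\qquad m_k=\min\{w_k(\rho),w_k(\sigma)\}.
\end{equation}
The standard choice is $\alpha_k=1$, for which $w_k=g_k$. The QSL and its attainability hold for every fixed $\alpha$, and other choices will give two corollaries.

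Since $m_k>0$ requires both gaps to be nonzero, (P1) and (P2) show that $D_\alpha$ is independent of the choice of flags. It is symmetric and unitarily invariant. If all $\alpha_k>0$, then $D_\alpha=0$ forces $\rho=\sigma$ by (P2) and Eq.~(\ref{gap}).

For the triangle inequality, take a third state $\xi$ with gaps $h$ and flag $G$. Put $\tilde m_k=\min\{m_k,w_k(\xi)\}$ and $x_k=\max\{0,\min(g_k,g_k')-h_k\}$, so that $m_k-\tilde m_k\leq\alpha_kx_k$. By (P3) and (P1),
\begin{equation}
d_m(F,F')\leq d_{\tilde m}(F,G)+d_{\tilde m}(G,F')+2c_N\sum_k\alpha_kx_k.
\end{equation}
By (P3), the first two terms do not exceed the flag terms of $D_\alpha(\rho,\xi)$ and $D_\alpha(\xi,\sigma)$. Since $|g_k-g_k'|+2x_k\leq|g_k-h_k|+|h_k-g_k'|$, we obtain $D_\alpha(\rho,\sigma)\leq D_\alpha(\rho,\xi)+D_\alpha(\xi,\sigma)$. Thus $D_\alpha$ is a metric if all $\alpha_k>0$, and a pseudometric otherwise.

To evaluate the flag term, define for $S\subseteq\{1,\dots,n\}$
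\begin{align}
\Theta_S&=\min\{\ell(U):\ U\Pi_kU^\dagger=\Pi_k'\text{ for }k\in S\},\\
\delta_S&=\min\{\|\mathbb I-X\|:\ X\Pi_k=\Pi_k'X\text{ for }k\in S\}.\label{delta}
\end{align}
Here $\Theta_S$ is the quotient distance studied in Ref.~\cite{DMR}. For $S=\{k\}$ it is the largest principal angle, $\arcsin\|\Pi_k-\Pi_k'\|$ \cite{DK}. In Eq.~(\ref{delta}), $X$ is an arbitrary matrix subject to linear constraints. Hence $\delta_S$ is the value of a semidefinite program (SDP), and $X=0$ shows that $\delta_S\leq1$.

\textbf{Theorem 1}.-(i) One has $\min\{\Theta_S,\pi/2\}=\arcsin\delta_S$. If $\delta_S<1$ and $X$ solves Eq.~(\ref{delta}), then $U=X(X^\dagger X)^{-1/2}$ attains $\Theta_S$.

(ii) With $S(s)=\{k:w_k>s\}$,
\begin{equation}\label{sandwich}
\int_0^1\Theta_{S(s)}\,ds\leq d_w(F,F')\leq(1+e)\int_0^1\Theta_{S(s)}\,ds.
\end{equation}
The first inequality is an equality if all nonzero weights coincide.

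To prove (i), suppose that $U$ attains $\Theta=\Theta_S\leq\pi/2$. The matrix $X=(\cos\Theta)U$ is admissible, and each eigenphase $\phi$ of $U$ satisfies
\[
|1-e^{i\phi}\cos\Theta|^2=1-2\cos\phi\cos\Theta+\cos^2\Theta\leq\sin^2\Theta.
\]
Hence $\arcsin\delta_S\leq\min\{\Theta_S,\pi/2\}$ in all cases, with equality if $\delta_S=1$. If $\delta_S<1$, a minimizer $X=U|X|$ is invertible. For $k\in S$ we have $X^\dagger X\Pi_k=X^\dagger\Pi_k'X=\Pi_kX^\dagger X$, so $U\Pi_k=\Pi_k'U$. If $U|\psi\rangle=e^{i\phi}|\psi\rangle$ for a unit vector, then $\langle\psi|X|\psi\rangle=re^{i\phi}$ with $r>0$. This number lies in the disc $|z-1|\leq\delta_S$, so $|\phi|\leq\arcsin\delta_S$. Thus $\ell(U)\leq\arcsin\delta_S$, which proves (i). Part (ii) is proved in Section B.

The estimate on the polar factor is a familiar tool in operator perturbation theory. For complete flags, a convex characterization of $\min\{\Theta_S,\pi/2\}$ also follows from the work of Pucha{\l}a \emph{et al.} on discriminating rank-one measurements \cite{PPKK}. Part (i) allows any ranks, which degenerate states require.

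Since $\Theta_S\leq\pi$, part (i) gives $\Theta_S\leq2\arcsin\delta_S$. So at most $N-1$ SDPs determine $D_\alpha$ within a factor $2(1+e)<8$, for all pairs and all $N$. Section B also derives the continuity estimates
\begin{equation}\label{lip}
d_w(F,F')\leq8\pi\sum_kw_k\|\Pi_k-\Pi_k'\|,\qquad D_\alpha(\rho,\sigma)\leq9\pi\Big(\sum_k\alpha_k\Big)\|\rho-\sigma\|.
\end{equation}

\section{Quantum speed limit}

Let $\rho_t$ be any absolutely continuous trajectory of states, with flags $F_t$ and weights $w=w(\rho_t)$. Level crossings and changes of rank are allowed. The gaps are Lipschitz functions of the state, and $\Pi_k$ is a smooth function of it where $g_k>0$. Hence the derivatives below exist for almost every $t$. We define the speed
\begin{equation}\label{speed}
v_t=c_N\sum_k\alpha_k|\dot g_k|+u_t,\qquad u_t=\min\sum_jw_{k_j}\|K_j\|.
\end{equation}
The minimum is over Hermitian $K_j\in\mathcal A_j(F_t)$ whose sum $K$ satisfies $\dot\Pi_k=-i[K,\Pi_k]$ whenever $w_k>0$. Differentiating $[\rho_t,\Pi_k]=0$ turns this condition into
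\begin{equation}\label{K}
\langle a|K|b\rangle=\frac{i\langle a|\dot\rho_t|b\rangle}{p_b-p_a}\qquad(a\leq k<b,\ w_k>0)
\end{equation}
in the eigenbasis of $\rho_t$. Thus $u_t$ is an SDP determined by $\rho_t$ and $\dot\rho_t$. It stays bounded near degeneracies (Section B).

\textbf{Theorem 2}.-Every evolution from $\rho_0$ to $\rho_\tau$ satisfies $D_\alpha(\rho_0,\rho_\tau)\leq\int_0^\tau v_t\,dt$. With $\langle\cdot\rangle_\tau$ denoting the time average, and $0/0$ read as $0$,
\begin{equation}\label{QSL}
\tau\geq\tau_{\mathrm{QSL}}=\frac{D_\alpha(\rho_0,\rho_\tau)}{\langle v_t\rangle_\tau}.
\end{equation}

For the proof, fix a time at which $\rho_t$ and the gaps are differentiable. Take optimal $K_j$ and put $U_\epsilon=e^{-i\epsilon K_1}\cdots e^{-i\epsilon K_n}$ for $\epsilon>0$. Equation~(\ref{dw}) gives $d_w(F_t,U_\epsilon F_t)\leq\epsilon u_t$. Whenever $w_k>0$, we have $U_\epsilon\Pi_k(t)U_\epsilon^\dagger=\Pi_k(t+\epsilon)+o(\epsilon)$. Hence $d_w(U_\epsilon F_t,F_{t+\epsilon})=o(\epsilon)$ by Eq.~(\ref{lip}). Using (P1) and (P3), we find
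\begin{equation}
D_\alpha(\rho_t,\rho_{t+\epsilon})\leq\epsilon v_t+o(\epsilon).
\end{equation}
By the triangle inequality and Eq.~(\ref{lip}), $D_\alpha(\rho_0,\rho_t)$ is absolutely continuous in $t$, with derivative at most $v_t$ almost everywhere. Integration completes the proof.

Taking one $\alpha_k$ equal to $1$ and the others equal to $0$ removes all optimization. Then $d_m=m_k\Theta_{\{k\}}$, and $u_t=g_k\|\dot\Pi_k\|$ is attained by $K=i[\dot\Pi_k,\Pi_k]$.

\textbf{Corollary 3}.-Every evolution satisfies
\begin{equation}\label{closed}
\tau\geq\max_k\frac{c_N|g_k(0)-g_k(\tau)|+\min\{g_k(0),g_k(\tau)\}\arcsin\|\Pi_k(0)-\Pi_k(\tau)\|}{\big\langle c_N|\dot g_k|+g_k\|\dot\Pi_k\|\big\rangle_\tau},
\end{equation}
where terms multiplied by a vanishing gap are zero.

For $N=2$, this is Eq.~(\ref{QSL}) with the standard $\alpha$, and it coincides with the bound of Ref.~\cite{MY2}. For a closed system in a pure state, $g=(1,0,\dots,0)$ and $\|\dot\Pi_1\|$ is the energy uncertainty $\Delta E$, so both bounds become the MT bound.

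\section{Applications and attainability for closed systems}

We say that an evolution saturates the QSL if $\int_0^\tau v_t\,dt=D_\alpha(\rho_0,\rho_\tau)$. For a nonzero distance this means $\tau=\tau_{\mathrm{QSL}}$.

\textbf{Theorem 4}.-For every $N$ and $\alpha$, any two isospectral states $\rho$ and $\sigma$ are joined by a unitary evolution that saturates Eq.~(\ref{QSL}). Its Hamiltonian is piecewise constant with at most $N-1$ pieces.

To prove this, note that both states have the same weights $w$, so $D_\alpha(\rho,\sigma)=d_w(F,F')$. Let $U_1,\dots,U_n$ attain Eq.~(\ref{dw}), and let $K_j=i\log U_j$ with the principal logarithm. Then $\|K_j\|=\ell(U_j)$, and $K_j\in\mathcal A_j(F)$ because it is a function of $U_j$. Apply the Hamiltonians $K_n,K_{n-1},\dots,K_1$ in this order, each for unit time. By Eq.~(\ref{gap}) the final state is $\sigma$.

The projectors $\Pi_{k_1},\dots,\Pi_{k_{j-1}}$ are moved neither by $K_j$ nor by the preceding pulses. Hence $K_j\in\mathcal A_j(F_t)$ during its pulse, and it is admissible by itself in Eq.~(\ref{speed}). The gaps are constant, so
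\begin{equation}
\int v_t\,dt\leq\sum_jw_{k_j}\|K_j\|=D_\alpha(\rho,\sigma).
\end{equation}
Theorem 2 gives the reverse inequality, which completes the proof.

The bound of Ref.~\cite{MY2} is valid for all $N$, but it lacks this property for $N\geq3$, even on pure states. For two orthogonal pure states its distance is $\frac2\pi\sqrt{1-1/N}\arccos\frac{-1}{N-1}\leq\frac43$. Along any unitary path between them its integrated speed is $\frac2\pi\int\sqrt2\,\Delta E\,dt\geq\sqrt2$.

Our bound also has a direct meaning for control. Let $\omega_t$ be the bandwidth of $H_t$, the difference of its extreme eigenvalues. Taking $K_1$ to be $H_t$ minus the midpoint of its spectrum gives
\begin{equation}\label{band}
v_t\leq w_{k_1}\omega_t/2.
\end{equation}

\textbf{Corollary 5}.-Let $\rho\neq\sigma$ be isospectral, and let $X$ attain
\begin{equation}
\delta=\min\{\|\mathbb I-X\|:\ X\rho=\sigma X\}.
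\end{equation}
The least time $\tau_{\min}$ in which Hamiltonians with $\omega_t\leq\omega$ carry $\rho$ to $\sigma$ is reached by a time-independent $H$. If $\delta<1$, then
\begin{equation}\label{tmin}
\tau_{\min}=\frac2\omega\arcsin\delta,\qquad H=\frac{i}{\tau_{\min}}\log\big[X(X^\dagger X)^{-1/2}\big].
\end{equation}
If $\delta=1$, then $\pi\leq\omega\tau_{\min}\leq2\pi(1-1/N)$.

For the proof, let $S=\{k:g_k>0\}$ and choose $\alpha_k\geq1/g_k$ on $S$. The weights are then $1$ on $S$ and $0$ elsewhere, so $D_\alpha=\Theta_S$. Theorem 2 and Eq.~(\ref{band}) give $\tau\geq2\Theta_S/\omega$. If $U$ attains $\Theta_S$, the Hamiltonian $i(\omega/2\Theta_S)\log U$ has bandwidth at most $\omega$ and achieves this time. Since $X\rho=\sigma X$ is equivalent to the constraints in Eq.~(\ref{delta}), Theorem 1 and $\Theta_S\leq2c_N$ give the remaining claims. Equation~(\ref{tmin}) extends the pure-state brachistochrone \cite{BH} to arbitrary spectra.

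As an example, let a spin $j$ start in $\rho_0\propto e^{\beta J_z}$, $\beta\neq0$, and precess under $H=\Omega J_y$ with $\Omega>0$. The solutions of $X\rho_0=\rho_\tau X$ are $X=e^{-iH\tau}A$ with $A$ diagonal in the $J_z$ basis. The extreme eigenvectors $|\pm\rangle$ of $J_y$ are exchanged up to phases by $e^{-i\pi J_z}$, so they give the same expectation $a$ of $A$. Hence
\begin{equation}
\|\mathbb I-X\|\geq\max_\pm|e^{\pm ij\Omega\tau}-a|\geq\sin(j\Omega\tau).
\end{equation}
Since $\omega=2j\Omega$, the precession is time-optimal for $j\Omega\tau\leq\pi/2$, for every spin and temperature.

One may also prescribe the Hamiltonian, as in Ref.~\cite{MY1}. Take any $H$ of bandwidth $\omega>0$ with extreme eigenvectors $|\pm\rangle$, any spectrum for the state, and any $\alpha$. Let the first and last eigenvectors of $\rho_0$ be $(|+\rangle\pm|-\rangle)/\sqrt2$. The first rotates toward the last through the angle $\omega\tau/2$, so $\Theta_{\{k\}}\geq\omega\tau/2$ for every $k$ when $\omega\tau\leq\pi$. Equation~(\ref{sandwich}) gives $D_\alpha\geq w_{k_1}\omega\tau/2$, and Eq.~(\ref{band}) shows that the QSL is saturated.

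Our speed is not Riemannian, and Theorem 4 uses several pulses. Neither feature can be avoided.

\textbf{Theorem 6}.-Suppose that functions $D(\rho,\sigma)$ and $v(\rho,\dot\rho)\geq0$ satisfy $D(\rho_0,\rho_\tau)\leq\int_0^\tau v\,dt$ on all piecewise smooth trajectories.

(i) Let $v$ be unitarily invariant, positively homogeneous of degree one in $\dot\rho$, and continuous and positive at each point $(\mathbb I/N,Y)$ with $Y\neq0$. Then some isospectral pair admits no saturating unitary evolution.

(ii) Let $N\geq3$, and let $D$ be a continuous, unitarily invariant metric. Then some isospectral pair admits no saturating evolution with a time-independent Hamiltonian.

The proof is in Section C. Part (i) covers the Schatten-norm speeds and all invariant Riemannian metrics that are smooth at $\mathbb I/N$, including those of Ref.~\cite{Pires}. Part (ii) shows that the need for time dependence, observed in Ref.~\cite{HAS} for one particular bound, is general.

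\section{Applications and attainability for open systems}

Any trajectory with a fixed flag and monotone gaps saturates Eq.~(\ref{QSL}). Indeed, $u_t$ and $d_m$ vanish, and $\int_0^\tau|\dot g_k|\,dt=|g_k(\tau)-g_k(0)|$. Together with Theorem 4, this gives our main result.

\textbf{Theorem 7}.-For every $N$ and $\alpha$, any two states $\rho$ and $\sigma$ are joined by an evolution that saturates Eq.~(\ref{QSL}). It consists of a Markovian relaxation, at most $N-1$ constant Hamiltonian pulses, and a second Markovian relaxation. The relaxations are absent if the states are isospectral. If $\sigma$ has full rank, each stage has a time-independent Lindblad generator and finite duration. For singular $\sigma$, the last relaxation rate is allowed to diverge at the final instant.

For the proof, put $g_k^\star=\min\{g_k,g_k'\}$. Since $\sum_kkg_k^\star\leq1$, Eq.~(\ref{gap}) defines states $\rho_\star$ and $\sigma_\star$ with gaps $g^\star$ and flags $F$ and $F'$. They are isospectral and have weights $m$. Follow the straight segment from $\rho$ to $\rho_\star$, then the pulses of Theorem 4 to $\sigma_\star$, then the straight segment to $\sigma$. Each segment has a fixed flag and monotone gaps. Therefore
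\begin{equation}
\int v_t\,dt=c_N\sum_k\alpha_k(g_k-g_k^\star)+d_m(F,F')+c_N\sum_k\alpha_k(g_k'-g_k^\star)=D_\alpha(\rho,\sigma).
\end{equation}

It remains to generate a segment from a state $\eta$ to a state $\eta'$. For any state $\xi=\sum_a\xi_a|a\rangle\langle a|$, the equation
\begin{equation}\label{relax}
\dot\rho_t=\gamma(\xi-\rho_t)
\end{equation}
has Lindblad form with jump operators $\sqrt{\gamma\xi_a}\,|a\rangle\langle b|$. If $\eta'$ has full rank, then $\xi=\eta'+\lambda(\eta'-\eta)$ is a state for small $\lambda>0$. Equation~(\ref{relax}) then traverses the segment in the time $\gamma^{-1}\ln(1+1/\lambda)$. This always covers the first stage, because $\rho_\star\neq\rho$ implies $\sum_kkg_k^\star<1$. For singular $\sigma\neq\sigma_\star$, take $\xi=\sigma$ and $\gamma_t=1/(\tau-t)$ in the last stage. This produces the channels $Z\mapsto(1-s)Z+s\sigma\,\mathrm{Tr}Z$ with $s$ increasing linearly to $1$, and the proof is complete.

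The closed-form bound (\ref{closed}) is fully attainable as well. For $\rho\neq\sigma$, at least one of its numerators is positive. Theorems 4 and 7 with the corresponding $\alpha$ give an evolution for which that ratio, and hence the maximum, equals $\tau$.

As applications, consider the two dissipative models of Ref.~\cite{MY1}. Monotone depolarization fixes the flag and shrinks every gap, so it saturates Eq.~(\ref{QSL}) for every initial state. Amplitude damping of a diagonal state gives
\begin{equation}
\rho_t=\Big(1-e^{-\Gamma_t}\sum_{i\geq1}\lambda_i\Big)|0\rangle\langle0|+e^{-\Gamma_t}\sum_{i\geq1}\lambda_i|i\rangle\langle i|.
\end{equation}
Suppose that $\Gamma_t$ increases and that $|0\rangle$ initially has the largest population. Then the flag is fixed, $g_1$ grows and the other gaps decay. Our QSL is therefore saturated for arbitrary excited populations. In the three-level example of Ref.~\cite{MY1}, saturation was found for $\lambda_1=\lambda_2$.

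\section{Conclusion and discussion}

In every finite dimension, one continuous distance gives a QSL that is saturated for all pairs of states, and unitarily for all isospectral pairs. This removes the restriction on the final state in Ref.~\cite{MY1} and the restriction to qubits in Ref.~\cite{MY2}. By Theorem 6, neither smooth invariant Riemannian metrics nor, for $N\geq3$, time-independent Hamiltonians could achieve it.

The remaining limitation is computational. For general weights, Eq.~(\ref{dw}) is a nonconvex minimization, and our SDPs determine it only within a constant factor. Equation~(\ref{closed}) is explicit and fully attainable, but each of its ratios sees only one gap and one projector. Equation~(\ref{tmin}) uses the whole state but is exact only up to $\pi/\omega$. We leave open whether a single metric can be fully attainable and also exactly and efficiently computable for all pairs.

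\section*{Supplemental Material}

\subsection*{A. Properties of the flag distance}

\emph{Property (P1).} Within a run of equal weights in Eq.~(\ref{dw}), replace the first factor by the product of the run and the others by $\mathbb I$. The cost does not increase. The first factor is constrained only by the projectors of strictly larger weight, so the minimum is independent of the order within the run. The same argument with sums applies to $u_t$. Unitary invariance follows from $\mathcal A_j(VF)=V\mathcal A_j(F)V^\dagger$.

Let $U=U_1\cdots U_n$ be optimal for $(F,F')$. Put $R_j=U_{j+1}\cdots U_n$, so that $R_0=U$, $R_n=\mathbb I$ and $R_j\in\mathcal A_j(F)$ for $j\geq1$. The factors $R_j^\dagger U_j^\dagger R_j=R_{j-1}^\dagger R_j$ lie in $\mathcal A_j(F)$, have lengths $\ell(U_j)$, and multiply to $U^\dagger$. Hence $d_w(F',F)=d_w(F,U^\dagger F)\leq d_w(F,F')$. Exchanging the flags gives symmetry.

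For a third flag $F''$, let $V=V_1\cdots V_n$ be optimal for $(F,U^\dagger F'')$. By invariance its cost is $d_w(F',F'')$. Define
\[
W_j=U_j\,(R_jV_jR_j^\dagger)=R_{j-1}V_jR_j^\dagger\in\mathcal A_j(F).
\]
Then $W_1\cdots W_n=UV$ maps $F$ to $F''$, and $\ell(W_j)\leq\ell(U_j)+\ell(V_j)$. This proves the triangle inequality.

\emph{Property (P2).} Let $r$ be the number of weights exceeding $s$. If $r=n$, then $UF=F$. Otherwise $U\in\mathcal A_{r+1}(F)$ can be used as the only nontrivial factor, and its weight is at most $s$. Taking $s=0$ shows that flags agreeing at all positive weights have distance zero. Conversely, zero cost forces every factor of positive weight to equal $\mathbb I$. The remaining factors fix all projectors of positive weight.

\emph{Property (P3).} Global phases do not affect flags, so Eq.~(\ref{dw}) may be restricted to $\ell(U_j)\leq2c_N$. Divide the segment from $\tilde w$ to $w$ into finitely many closed pieces, on each of which one ordering of the weights is valid. On each piece, $d_w$ is the minimum of a fixed family of linear functions of the weights, with coefficients in $[0,2c_N]$. Both inequalities therefore hold on each piece. By (P1) the values agree where pieces meet, and summing gives (P3).

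\subsection*{B. Evaluation and continuity of the distance}

We first prove Theorem 1(ii). In any factorization in Eq.~(\ref{dw}), the factors of weight at most $s$ stand on the right and fix $\Pi_k$ for $k\in S(s)$. The product of the other factors thus maps these projectors to $\Pi_k'$, so
\[
\Theta_{S(s)}\leq\sum_{j:\,w_{k_j}>s}\ell(U_j).
\]
Integrating over $s$ gives the lower bound. Suppose all nonzero weights equal $w_{k_1}$, and let $V$ attain $\Theta_{S(0)}$. Then (P2) gives $d_w(F,VF)\leq w_{k_1}\Theta_{S(0)}$ and $d_w(VF,F')=0$, so the lower bound is attained.

For the upper bound, fix $x\in[0,1]$ and put $s_i=e^{x-i}$ for $i\geq0$. Let $V_i$ attain $\theta_i=\Theta_{S(s_i)}$. Since $s_0\geq1$, we have $V_0=\mathbb I$ and $\theta_0=0$. The unitary $V_{i-1}^\dagger V_i$ commutes with $\Pi_k$ for $k\in S(s_{i-1})$. By (P1) and (P2),
\[
d_w(V_{i-1}F,V_iF)\leq s_{i-1}(\theta_{i-1}+\theta_i).
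\]
Also $d_w(V_iF,F')=0$ for large $i$. Summing gives $d_w(F,F')\leq(1+e)\sum_{i\geq1}s_i\theta_i$. The average of the last sum over $x$ is $\int_0^1\Theta_{S(s)}\,ds$, which proves Eq.~(\ref{sandwich}).

Next we prove Eq.~(\ref{lip}). Let $P_a$ be the differences of consecutive members of the chain formed by $0$, the $\Pi_k$ with $k\in S$, and $\mathbb I$. Define $P_a'$ likewise. The matrix $X=\sum_aP_a'P_a$ is admissible in Eq.~(\ref{delta}), and $\mathbb I-X=\sum_a(P_a-P_a')P_a$. Therefore
\[
\Theta_S\leq2\arcsin\delta_S\leq\pi\delta_S\leq2\pi\sum_{k\in S}\|\Pi_k-\Pi_k'\|.
\]
With Eq.~(\ref{sandwich}) and $1+e<4$, this gives the first estimate.

Let $q_k$ be the ordered eigenvalues of $\sigma$. The Davis--Kahan $\sin\theta$ theorem \cite{DK}, for projectors of equal rank, gives $(p_k-q_{k+1})\|\Pi_k-\Pi_k'\|\leq\|\rho-\sigma\|$. Adding the same inequality with the states exchanged yields
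\begin{equation}\label{DKeq}
(g_k+g_k')\|\Pi_k-\Pi_k'\|\leq2\|\rho-\sigma\|.
\end{equation}
Thus $m_k\|\Pi_k-\Pi_k'\|\leq\alpha_k\|\rho-\sigma\|$. Weyl's inequality gives $|g_k-g_k'|\leq2\|\rho-\sigma\|$, and the second estimate follows since $2c_N\leq\pi$.

Finally we bound the speed. Assign each entry $(a,b)$ in Eq.~(\ref{K}), with its conjugate, to $K_j$ for the smallest $j$ with $a\leq k_j<b$. Then $K_j\in\mathcal A_j$, and it consists of a rectangular subblock of $\Pi_{k_j}K(\mathbb I-\Pi_{k_j})$ and its adjoint. Hence $\|K_j\|\leq\|\dot\Pi_{k_j}\|$ whenever $w_{k_j}>0$. Equation~(\ref{DKeq}) implies $g_k\|\dot\Pi_k\|\leq\|\dot\rho_t\|$, so $v_t\leq(1+\pi)(\sum_k\alpha_k)\|\dot\rho_t\|$.

\subsection*{C. Limits on attainability}

\emph{Proof of Theorem 6(i).} Consider the two states $(1-\epsilon)\mathbb I/N+\epsilon|a\rangle\langle a|$, $a=1,2$. Let $\mathcal O$ be the compact set of Hermitian matrices with spectrum $(1,-1,0,\dots,0)$. By invariance, $v(\mathbb I/N,Y)$ equals a constant $v_0>0$ on $\mathcal O$. By continuity and compactness, $v(\rho,Y)\to v_0$ uniformly on $\mathcal O$ as $\rho\to\mathbb I/N$.

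The straight segment between the two states, traversed in unit time, has velocity in $\epsilon\mathcal O$. Hence $D\leq\epsilon[v_0+o(1)]$. A unitary path has the form $(1-\epsilon)\mathbb I/N+\epsilon|\psi_t\rangle\langle\psi_t|$. Its velocity lies in $\epsilon\nu_t\mathcal O$, where $\nu_t$ is the Fubini--Study speed of $\psi_t$, and $\int\nu_t\,dt\geq\pi/2$. Thus every unitary path has $\int v\,dt\geq\frac\pi2\epsilon[v_0-o(1)]>D$ for small $\epsilon$.

\emph{Proof of Theorem 6(ii).} Suppose that every isospectral pair is saturated by a time-independent Hamiltonian. Along a saturating path, the triangle inequality and the QSL on subintervals show that $D$ is additive over every partition of the time interval. Parametrize the path by $t\in[0,1]$, rescaling $H$. By invariance, $D(\rho_s,\rho_t)$ depends only on $t-s$. Additivity and continuity then give
\begin{equation}\label{linear}
D(\rho_0,\rho_t)=tD(\rho_0,\rho_1).
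\end{equation}
On pure states, $D=f(\theta)$, where $\theta$ is the Fubini--Study angle. The function $f$ is continuous, and positive for $\theta>0$.

Take nondegenerate diagonal states $\rho^{(r)}\to|1\rangle\langle1|$ and targets $C\rho^{(r)}C^\dagger$, where $C$ shifts the basis cyclically. A saturating Hamiltonian $H_r$ satisfies $e^{-iH_r}=CZ_r$ with $Z_r$ diagonal and unitary. This matrix has characteristic polynomial $z^N-\det Z_r$, and all components of its normalized eigenvectors have modulus $N^{-1/2}$. Its spectrum is simple, so $H_r$ has the same eigenvectors. The energies $E_a^{(r)}$ differ pairwise by nonzero multiples of $2\pi/N$.

The angle between $|1\rangle$ and $e^{-iH_rt}|1\rangle$ is therefore given by
\[
\cos\theta_r(t)=\frac1N\Big|\sum_ae^{-iE_a^{(r)}t}\Big|.
\]
Since $D$ is uniformly continuous, Eq.~(\ref{linear}) implies that $f(\theta_r(t))\to tf(\pi/2)$ uniformly in $t$.

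The bandwidths $\omega_r$ are bounded. Otherwise $t=\pi/\omega_r$ tends to zero along a subsequence, while the two extreme phases cancel at that time. This gives $\cos\theta_r\leq1-2/N$ and keeps $f(\theta_r)$ away from zero, contrary to the uniform limit. So only finitely many energy sets occur up to a shift, and we pass to a subsequence with one fixed set.

For this set, $f(\theta(t))=tf(\pi/2)$ and $\theta(t)=\Delta E\,t+o(t)$. Here $(\Delta E)^2$ is the variance of $N$ equally weighted energies spaced by at least $2\pi/N$, so
\[
(\Delta E)^2\geq\frac{\pi^2}{3}\Big(1-\frac1{N^2}\Big)>\frac{\pi^2}{4}\qquad(N\geq3).
\]
For large integers $M$, choose $t_M\to0$ with $\theta(t_M)=\pi/(2M)$. Dividing a Fubini--Study geodesic between orthogonal states into $M$ equal parts gives
\[
f(\pi/2)\leq Mf\big(\pi/(2M)\big)=Mt_Mf(\pi/2).
\]
But $Mt_M\to\pi/(2\Delta E)<1$. This contradiction completes the proof.

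\begin{thebibliography}{99}
\bibitem{review} S. Deffner and S. Campbell, J. Phys. A \textbf{50}, 453001 (2017).
\bibitem{MT} L. Mandelstam and I. Tamm, J. Phys. (USSR) \textbf{9}, 249 (1945).
\bibitem{ML} N. Margolus and L. B. Levitin, Physica D \textbf{120}, 188 (1998).
\bibitem{AA} J. Anandan and Y. Aharonov, Phys. Rev. Lett. \textbf{65}, 1697 (1990).
\bibitem{Uhlmann} A. Uhlmann, Phys. Lett. A \textbf{161}, 329 (1992).
\bibitem{Taddei} M. M. Taddei, B. M. Escher, L. Davidovich, and R. L. de Matos Filho, Phys. Rev. Lett. \textbf{110}, 050402 (2013).
\bibitem{Pires} D. P. Pires, M. Cianciaruso, L. C. C\'eleri, G. Adesso, and D. O. Soares-Pinto, Phys. Rev. X \textbf{6}, 021031 (2016).
\bibitem{CPM} F. Campaioli, F. A. Pollock, and K. Modi, Quantum \textbf{3}, 168 (2019).
\bibitem{CS} S. Carrasco and D. Spehner, arXiv:2606.06759.
\bibitem{HAS} N. H\"ornedal, D. Allan, and O. S\"onnerborn, New J. Phys. \textbf{24}, 055004 (2022).
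\bibitem{CSMP} F. Campaioli, W. Sloan, K. Modi, and F. A. Pollock, Phys. Rev. A \textbf{100}, 062328 (2019).
\bibitem{AHA} D. Allan, N. H\"ornedal, and O. Andersson, Quantum \textbf{5}, 462 (2021).
\bibitem{MY1} Z.-y. Mai and C.-s. Yu, \emph{Attainable quantum speed limit for N-dimensional quantum systems}, arXiv:2506.17904.
\bibitem{MY2} Z.-y. Mai and C.-s. Yu, \emph{Attainable quantum speed limits universal for qubit evolutions}, arXiv:2612.09532.
\bibitem{Gazeau} J.-P. Gazeau, K. El Bachiri, Z. Bouameur, and Y. Hassouni, arXiv:2604.11864.
\bibitem{DZ} J. E. D'Atri and W. Ziller, Mem. Amer. Math. Soc. \textbf{18}, no. 215 (1979).
\bibitem{KBG} N. Khaneja, R. Brockett, and S. J. Glaser, Phys. Rev. A \textbf{63}, 032308 (2001).
\bibitem{DMR} C. E. Dur\'an, L. E. Mata-Lorenzo, and L. Recht, Adv. Math. \textbf{184}, 342 (2004).
\bibitem{DK} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. \textbf{7}, 1 (1970).
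\bibitem{PPKK} Z. Pucha{\l}a, {\L}. Pawela, A. Krawiec, and R. Kukulski, Phys. Rev. A \textbf{98}, 042103 (2018).
\bibitem{BH} D. C. Brody and D. W. Hook, J. Phys. A \textbf{39}, L167 (2006).
\end{thebibliography}

\end{document}
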